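# Residues and the classification of categories of affine Brauer type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the linear monoidal categories that have dotted Brauer diagrams as a hom-basis and in which sliding a dot through a crossing has an invertible correction term. The other lower-order terms are arbitrary, and dots may be labelled by functions on a smooth affine curve. Such a category is determined by its ring of bubbles, with their slides, a function $f$ of two variables and a Laurent series $Y$. It exists exactly when two functional equations hold. The proof describes every hom-space as a space of rational functions subject to residue conditions. Among the new examples are an infinite-dimensional family of deformations of the affine VW category and Brauer categories on curves of every genus.

## 1 Introduction

Many monoidal categories in representation theory share one hom-basis, the dotted Brauer diagrams. Examples are the affine Brauer [RS], nil-Brauer [BWW] and affine Kauffman [GRS] categories, the affine VW supercategory [B+] and, with orientations, the Heisenberg categories [BSW1]. Barbier and Schelstraete [BS] introduced the name *categories of affine Brauer type* for the unoriented ones with a polynomial dot. They gave a rewriting criterion for a presentation to have this basis. They also began a classification programme by treating *airy* presentations, whose relations depend on finitely many scalars.

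> **Problem:** classify the categories with this hom-basis, without bounding the lower-order terms in their relations.

We solve this problem for even dots, under an invertibility condition like the one in the airy classification.

> **Main Theorem:** such categories correspond bijectively to the solutions of two functional equations on a curve. Each has an explicit model by rational functions.

As applications, we:

1. show that categories with a polynomial dot fall into an orthosymplectic and a periplectic family (Corollary 6.1);
2. parametrize the periplectic family by an arbitrary polynomial with two prescribed values, the affine VW category being the case of degree one;
3. construct elliptic and higher genus Brauer categories, and periplectic categories for graphs with a suitable automorphism (Section 6.3).

**Organization.** Section 2 defines the model. Section 3 analyses its caps and proves existence. Section 4 shows that every category agrees with its model. Sections 5 and 6 contain known examples and applications.

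**A note on the literature.** Describing an algebra by residue conditions is an idea of Ginzburg, Kapranov and Vasserot [GKV], who used it for Hecke algebras. The new difficulty here comes from caps, which identify variables and close loops. Separating the eigenvalues of dots also underlies the basis theorems in [We, BWW]. For the affine Brauer and Kauffman categories, our functional equations are the bubble relations in the generating function form of Savage and Webster [SW]. Their ancestors are Lauda's infinite Grassmannian relation and bubble slides [La]. Classification and PBW results without dots are in [Ba], and without cups and caps in [El, Mi]. The proof of the Main Theorem uses no earlier basis theorem.

**A note on scope.** We do not treat characteristic $2$, odd dots, or a correction term with zeros. The last two exclude the odd nil-Brauer category and the quantized affine VW supercategory of [BS].

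### 1.1 Categories of affine Brauer type over a curve

Let $\Bbbk$ be an algebraically closed field of characteristic different from $2$. Fix a smooth affine curve $X$, possibly disconnected, and put $A=\Bbbk[X]$. Fix an automorphism $\tau$ of $X$, a nowhere vanishing vector field $\partial$ with dual form $\omega$, and a scalar $\mu\in\Bbbk^\times$.

Let $\mathcal C$ be a strict $\Bbbk$-linear monoidal category with monoid of objects $\mathbb N$. Suppose it has an algebra map $A\to\operatorname{End}(1)$, giving the *dots*, and morphisms $\cup\colon0\to2$, $\cap\colon2\to0$ and $T\colon2\to2$. We write $a(x_i)$ for a dot on strand $i$, and $T_i$ for the crossing of strands $i$ and $i+1$. The commutative ring $R=\operatorname{End}(0)$ is assumed nonzero. Let $F_d$ be the span of the diagrams with at most $d$ crossings, decorated by dots and by elements of $R$.

A diagram $0\to2n$ is *simple* if it has no closed strand and no self-crossing. It is *reduced* if, in addition, any two strands cross at most once. Choose a reduced diagram $T_m$ for each matching $m$ of $\{1,\dots,2n\}$.

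**Definition 1.1.** The category $\mathcal C$ is *of affine Brauer type over $(X,\tau,\partial,\mu)$* if the following hold.

- **(A1)** The zigzag relations hold, and $a(x_2)\cup=a(\tau x_1)\cup$.
- **(A2)** We have $\mathcal C(0,2n+1)=0$. The $T_m$ form a basis of $\mathcal C(0,2n)$ over $R\otimes A^{\otimes n}$, where $R$ acts on the left and dots act at the left ends of strands. Those with at most $d$ crossings span $F_d$.
- **(A3)** We have $T_1T_2T_1\equiv T_2T_1T_2$ modulo $F_2$, and modulo $F_0$,
$$a(x_1)T\equiv Ta(x_2),\qquad a(x_2)T\equiv Ta(x_1),\qquad T_1(1\otimes\cup)\equiv\mu\,T_2(\cup\otimes1).$$
- **(A4)** The coefficient of the identity in $a(x_1)T-Ta(x_2)$ restricts to $\partial a$ on the diagonal $\Delta\subset X^2$.

An *isomorphism* of such categories preserves the dots, the cup, the cap, and $T$ modulo $F_0$.

After localizing the dots, $T$ can be corrected to a crossing $\sigma$ through which dots slide exactly (Section 4.1). Its square is a function $f(x_1,x_2)$. We call $\mathcal C$ *non-degenerate* if $f$ is not a zero-divisor. This is automatic when $X$ is connected.

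### 1.2 The Main Theorem

Choose an antisymmetric $\delta\in A\otimes A$ with $\partial_x\delta(x,y)=1$ on $\Delta$. It plays the role of $x-y$. Let $X_{\rm piv}$ be the union of the components on which $\tau^2$ is the identity.

For a commutative algebra $B$, put $B((X))=\bigoplus_qB((t_q))$, where $q$ runs over the punctures of $X$ and $t_q$ is a local parameter. Put $\oint\phi=-\sum_q\operatorname{Res}_q\phi\,\omega$. For rational $\phi$, this is the sum of the residues of $\phi\,\omega$ on $X$.

**Definition 1.2.** A *datum* is a nonzero commutative algebra $R$ with $s$, $f$ and $Y$ as follows.

- **(D0)** The map $\tau$ is not the identity on any component, and $\tau^*\omega=-\mu^2\omega$.
- **(D1)** The *slide* $s\colon R\to R\otimes A$ is an algebra map, written $s_x$ when the new variable is $x$. It satisfies $s_xs_y=s_ys_x$ and $s_xs_{\tau x}=\mathrm{id}$.
- **(D2)** The function $f\in R\otimes H^0(X^2,\mathcal O(2\Delta))$ is symmetric, fixed by $s$, and not a zero-divisor. It satisfies $(\delta^2f)|_\Delta=-1$ and $f(x,y)=\mu^4f(\tau x,\tau y)$.
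- **(D3)** We have $f(x,\tau x)=0$ outside $X_{\rm piv}$, and $Y\in R((X_{\rm piv}))$.

The datum is *admissible* if, for $u$ in $X_{\rm piv}$,
$$Y(u)\,Y(\tau u)=\mu^2f(u,\tau u),\tag{E1}$$
$$s_y\big(Y(u)\big)\,f(u,y)=Y(u)\,f(\tau u,y).\tag{E2}$$

**Main Theorem.** *Isomorphism classes of non-degenerate categories of affine Brauer type over $(X,\tau,\partial,\mu)$ are in bijection with isomorphism classes of admissible data. For the category of a datum, $\mathcal C(0,2n)$ is the space $M_n$ of Definition 2.3, and caps act by formula (5).*

Under this bijection $R=\operatorname{End}(0)$, and $s$ moves an element of $R$ leftward across a strand. The series $Y$ encodes the dotted loops together with the curl.

## 2 The residue model

In Sections 2 and 3 we fix a datum, not necessarily admissible. We use four elementary facts.

- By symmetry, $f+\delta^{-2}$ is regular near $\Delta$.
- By antisymmetry of $\delta$, we have $\operatorname{Res}_{w=z}\phi(w)\delta(w,z)^{-2}\omega=\partial\phi(z)$.
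- If $X_{\rm piv}$ is nonempty, then $\mu^4=1$.
- Since $f$ has a pole along $\Delta$, (D3) forces every fixed point of $\tau$ to lie in $X_{\rm piv}$. There we can choose a coordinate with $\tau t=-t$ and $\omega=(1+O(t^2))dt$, and then $\mu^2=1$.

### 2.1 Generic diagrams

For a matching $m$, let $L_m\cong X^n$ be the subvariety of $X^{2n}$ given by $x_j=\tau x_i$ for each arc $(ij)$ with $i<j$. The *label* of the arc $\alpha=(ij)$ is $z_\alpha=x_i$. Put $K_m=R\otimes\Bbbk(L_m)$.

Consider simple diagrams whose crossing is a symbol $\sigma$. Label their vertical pieces so that cups read $(u,\tau u)$ and caps read $(\tau u,u)$. A piece of the strand $\alpha$ then has label $\tau^jz_\alpha$, and we call $j$ its *exponent*. We impose the interchange law, the zigzag relations, and
$$\sigma_1(1\otimes\cup)=\mu\,\sigma_2(\cup\otimes1),\qquad\sigma^2=f(x_1,x_2),\qquad\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2.\tag{1}$$

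**Lemma 2.1.** *There is a free $K_m$-module $V_m$ of rank one, generated by elements $[D]$ that are indexed by the simple diagrams of $m$ and satisfy these relations. The relations determine the ratios of the $[D]$. If $D_0$ is reduced, then $[D]/[D_0]$ is a power of $\mu$ times one factor $f(\tau^jz_\alpha,z_\beta)$ for each bigon to be removed from a pair of strands $\alpha,\beta$.*

*Proof.* Moving one strand at a time connects any two simple diagrams of $m$ by isotopies and the second and third Reidemeister moves. So the relations determine the ratios.

For existence, let $\kappa(D)$ be the sum, over all crossings, of the two exponents. Order the strands. To a crossing of $\alpha<\beta$ with exponents $i,j$, attach $q^{i-j-1/2}$ if $\alpha$ enters from the lower left, and $q^{i-j+1/2}$ otherwise. The sum $\Theta_{\alpha\beta}(D)$ of these monomials is unchanged by all moves except the second relation in (1). Two simple arcs reach minimal position by removing bigons, so
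$$\Theta_{\alpha\beta}(D)-\Theta_{\alpha\beta}(D_0)=(q^{1/2}+q^{-1/2})\sum_jn_{\alpha\beta j}\,q^j,\qquad n_{\alpha\beta j}\ge0.$$
Set
$$[D]=\mu^{\kappa(D_0)-\kappa(D)}\prod_{\alpha<\beta,\ j}\big(\mu^{2j}f(\tau^jz_\alpha,z_\beta)\big)^{n_{\alpha\beta j}}[D_0].$$
The relations follow from (D2). ∎

In particular, $\mu^{\kappa(D)}[D]$ is the same for all reduced diagrams of $m$. Poles of elements of $V_m$ are measured against a reduced diagram.

For two strands we use $S=\cup\otimes\cup$, $N=(1\otimes\cup\otimes1)\cup$ and $C=\sigma_3N$. By (1),
$$\sigma_1N=\mu\,\sigma_2S=\mu^2C.\tag{2}$$
A strand labelled $y$ passes a cup $(u,\tau u)$ or a cap $(\tau u,u)$ by the rules
$$\sigma_2\sigma_1(1\otimes\cup)=\mu f(y,\tau u)\,(\cup\otimes1),\qquad(\cap\otimes1)\sigma_2\sigma_1=\mu f(y,\tau u)\,(1\otimes\cap).\tag{3}$$

### 2.2 Walls

Take two non-crossing arcs of $m$, with endpoints $j_1<j_2<j_3<j_4$. Let $m^\times$ be the matching obtained by making them cross. It has more crossings than $m$. We call $Z=L_m\cap L_{m^\times}$ a *wall* of $m$. Its equation is $x_{j_1}=x_{j_2}$ for nested arcs, and $x_{j_2}=x_{j_3}$ for arcs side by side.

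A *resolution* of $Z$ is a simple diagram $D^\times$ of $m^\times$ in which the two strands meet once, such that replacing their crossing by the identity gives a diagram $D$ of $m$. Let $x,y$ be the left and right labels of this identity. For $v_m=\psi[D]$ and $v_{m^\times}=\psi^\times[D^\times]$, the *residue condition* is
$$\big(\delta(x,y)\,\psi\big)\big|_Z=\psi^\times|_Z.$$
Here and in other local computations we invert factors $f$ whose two arguments are independent at the point considered. They remain non-zero-divisors there, so inverting them does not affect regularity or equalities.

**Lemma 2.2.** *The residue condition does not depend on the resolution.*

*Proof.* The two distinguished strands are unique up to isotopy. An isotopy changes $[D]$ and $[D^\times]$ by the same scalar, apart from half-turns of the distinguished crossing. A half-turn replacing $(x,y)$ by $(\tau y,\tau x)$ multiplies $\psi^\times$ by $\mu^2$. By (D0) it also multiplies $\delta$ by $\mu^2$, to first order.

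Moving the other strands changes $[D]$ and $[D^\times]$ by factors that agree on $Z$. This needs checking only when a strand passes the distinguished crossing, as in $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$. If the distinguished crossing is an outer one, $D$ does not change. If it is the middle one, $f(x_1,x_2)$ is replaced by $f(x_2,x_3)$, and $x_1=x_3$ on $Z$. ∎

**Definition 2.3.** Let $M_n$ be the space of tuples $v=(v_m)\in\bigoplus_mV_m$ such that each $v_m$ is regular apart from simple poles along its walls, and all residue conditions hold.

Thus $M_0=R$ and $M_1=R\otimes A$. By (2), the conditions on $v_SS+v_NN+v_CC\in M_2$ read
$$\mu^2\delta(x_1,x_2)\,v_N=v_C,\qquad\mu\,\delta(x_2,x_3)\,v_S=v_C\tag{4}$$
on the respective walls.

### 2.3 Insertions, caps and rotation

Put $s_{(i)}=s_{x_1}\cdots s_{x_i}$. The *insertion* of $v'\in M_k$ into $v\in M_n$ after endpoint $i$ is defined componentwise. We insert the diagrams, apply $s_{(i)}$ to the coefficients of $v'$, and multiply. Resolutions insert to resolutions, so the result lies in $M_{n+k}$.

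Let $P=\{i,i+1\}$ and let $m'$ be a matching of the other endpoints. For an arc $\alpha$ of $m'$, obtain $m'_\alpha$ by joining the two ends of $\alpha$ to $P$ in the unique non-crossing way. Define the *cap* by
$$(c_iv)_{m'}=\lambda_i(v_{m'\cup P})+\sum_{\alpha\in m'}\cap\,v_{m'_\alpha}\big|_{x_i=\tau x_{i+1}},\tag{5}$$
where, for a function $\phi$ of the label $w=x_i$ of the arc $P$,
$$\lambda_i(\phi)=\oint s_{(i-1)}(Y)(w)\,\phi(w)+\frac\mu2\sum_{\tau p=p}\phi(p).$$
In this *loop term*, $Y$ is extended by zero and the arc $P$ is erased from a reduced diagram.

In a *gluing term*, we write $v_{m'_\alpha}=\psi[D]$ with the two strands at $P$ disjoint, restrict $\psi$, and cap $D$. This is independent of $D$, because moves of the other strands commute with capping. The restriction is defined, because the wall of these two strands is $x_i=x_{i+1}$.

The *rotation* $\rho$ carries the first endpoint under the diagram to the last position, where its label is $\tau^2x_1$, and applies $s_{\tau x_1}$ to coefficients. It preserves resolutions and commutes with gluing. It is therefore a bijection of $M_n$, and (D1) gives $\rho c_{i+1}=c_i\rho$.

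### 2.4 Spectators

Declare some endpoints *active* and fix a matching of the others, whose arcs are the *spectators*. Given a diagram $D$ on the active endpoints, form $\Gamma D$ by adding the spectators on top, in the order of their left ends. Each starts as a cup at its left end, and its right leg is pulled to the right.

The operation $\Gamma$ preserves resolutions. So the coefficients of $v\in M_n$ with respect to the $[\Gamma D]$ satisfy the residue conditions for the active strands alone.

A spectator *covers* a pair of adjacent active endpoints if they lie between its ends. By (3), a cup $(u,\tau u)$ or cap $(\tau u,u)$ at this pair satisfies
$$[\Gamma(\cup D)]=\chi(u)[\cup\,\Gamma D],\qquad[\cap\,\Gamma D]=\chi(u)[\Gamma(\cap D)],\qquad\chi(u)=\prod_{\beta\text{ covering}}\mu f(\tau z_\beta,\tau u).\tag{6}$$
For the pair $\{1,2\}$ we have $\chi=1$.

## 3 Analysis of caps

### 3.1 One cap

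**Proposition 3.1.** *We have $c_i(M_n)\subset M_{n-1}$.*

*Proof.* By rotation, take $i=1$. The walls involving $P$ do not meet the punctures in the variable $w$. So the loop term inherits the walls and residue conditions of $m'$, and its only other poles are at $z_\alpha=p$ for fixed points $p$.

There, treat the arcs other than $\alpha$ as spectators and use the coordinate at $p$. By (4), the gluing term $v_N(z,-z)$ has polar part $v_C(0,0)/2z$. The term $\frac\mu2v_S(0,z)$ has polar part $-v_C(0,0)/2z$. They cancel.

Every other possible pole relates the labels $x,y$ of two arcs $\alpha,\beta$ of $m'$, ordered by their left ends. The gluing terms of the other arcs inherit the required conditions, since their resolutions cap to resolutions. We may therefore make those arcs spectators. The equations of the walls leave the following cases.

| $m'$ | $m'_\alpha$ | $m'_\beta$ | possible poles |
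|---|---|---|---|
| $(34)(56)$ | $G=(14)(23)(56)$ | $G'=(16)(25)(34)$ | $y=x$, $\;y=\tau x$ |
| $(35)(46)$ | $(15)(23)(46)$ | $(16)(24)(35)$ | $y=x$ |
| $(36)(45)$ | $U=(16)(23)(45)$ | $(15)(24)(36)$ | $y=x$ |

*First row at $y=\tau x$.* Each term has its residue given by the entry below it, and the resolutions cap to resolutions. This gives the required condition between the first two rows.

*First row at $y=x$.* Both poles are governed by $W=(14)(25)(36)$. Comparing $\kappa$ gives
$$[\sigma_1\sigma_2\sigma_1G']=\mu^4[\sigma_3\sigma_4\sigma_3G].$$
Let $\xi$ be the coefficient of $v_W$ with respect to the left side. Write the labels of the arcs of $G$, $G'$ or $W$, in the order listed, as $y_1,\tau^{-1}y_2,y_3$. Put $H=f(y_1,\tau^{-1}y_2)\,\xi(y_1,y_2,y_3)$. Resolving the middle crossings gives
$$v_G=\frac{H}{\delta(y_2,y_3)}+\text{regular},\qquad v_{G'}=\frac{H}{\delta(y_1,y_3)}+\text{regular}.\tag{7}$$
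The displayed fractions glue to
$$\frac{H(x,x,y)-H(y,y,x)}{\delta(x,y)},\tag{8}$$
which is regular.

*Last two rows at $y=x$.* The four matchings have diagrams $U$, $\sigma_5U$, $\sigma_3U$ and $\sigma_3\sigma_5U$. Put $t_j=\sigma_j+\delta(x_j,x_{j+1})^{-1}$. Subtracting leading components shows that, locally, these four components of $v$ form a combination of $U$, $t_5U$, $t_3U$ and $t_3t_5U$. The coefficients can be taken to be regular functions of $x_3,\dots,x_6$.

Gluing sends these four elements to $N$, $t_3N$, $t_1N$ and $t_3t_1N$. The first three satisfy the residue condition. By (2), $t_1N=\mu^2t_3N+\psi(x_1,x_2)N$ with $\psi$ regular. Hence
$$t_3t_1N=\mu^2(f+\delta^{-2})(x_3,x_4)\,N+\psi\,t_3N$$
satisfies it too. ∎

### 3.2 Two caps: global analysis

Let $c$ and $c'$ be the caps at disjoint pairs $P=\{1,2\}$ and $P'$. Fix a matching $m'$ of the remaining endpoints and make all its arcs spectators. Let $\chi$ be the factor (6) at $P'$, and let $Y'$ be the slide of $Y$ across the arcs covering $P'$. Put
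$$E_1(w)=Y(w)Y(\tau w)-\mu^2f(w,\tau w),\qquad E_2(w)=Y'(w)\chi(w)-Y(w)\chi(\tau w).$$
Both vanish for an admissible datum. For one covering arc, $E_2=0$ is exactly (E2).

For $v\in M_n$, let $\nu(x_1,x_2)$ and $\eta(x_1,x_2)$ be its coefficients at $[\Gamma N]$ and $[\Gamma C]$. We trivialize $V_{m'}$ by $[\Gamma\varnothing]$. All integrals in this subsection are over $X_{\rm piv}$.

**Proposition 3.2.** *We have*
$$(c'cv-cc'v)_{m'}=\oint E_2(w)\,\nu(w,\tau w)+\mu^{-1}\oint\big(Y(w)E_2(\tau w)+\chi(w)E_1(w)\big)\,\eta(w,\tau w).$$

*Proof.* Expand both composites by (5). Suppose the caps are glued into different arcs of $m'$, or one is glued into an arc of $m'$ while the other closes a loop. Then the two operations involve independent variables and commute. Let $d_\alpha$ be the total contribution of the terms in which both caps are glued into the arc $\alpha$.

Let $\ell(w,w')$ be the coefficient of $v$ at $m'\cup P\cup P'$, and let $\lambda,\lambda'$ be the two loop functionals. By (6), the remaining terms are
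$$\lambda'\big(\lambda\ell+\chi(w')\nu(w',\tau w')\big)-\lambda\big(\lambda'\ell+\chi(\tau w)\nu(w,\tau w)\big).\tag{9}$$
The only pole of $\ell$ relating its two variables is $w'=\tau w$. There, (4) and (6) give
$$\mu\,\delta(\tau w,w')\,\ell=\chi(w')\,\eta(w,\tau w).\tag{10}$$

Split $\lambda$ and $\lambda'$ into integrals and evaluations. On $\ell$, an integral commutes with an evaluation, and evaluations at different fixed points commute. Let $d_p$ collect the terms of (9) involving only evaluation at $p$. The integrals of $\nu$ give $\oint E_2\nu$.

The two iterated integrals of $\ell$ use the two expansions of its simple pole, which differ by a formal delta function. Their difference is therefore
$$\oint_{w'}Y(\tau w')Y'(w')\operatorname{Res}_{w=\tau w'}\ell\,\omega=\mu^{-1}\oint Y(w)Y'(\tau w)\chi(\tau w)\,\eta(w,\tau w),$$
by (10) and the substitution $w'=\tau w$. This equals the second integral of the proposition plus $\mu$ times the sum of the residues on $X_{\rm piv}$ of
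$$\Omega=f(w,\tau w)\,\chi(w)\,\eta(w,\tau w)\,\omega.$$
The poles of $\Omega$ are among the fixed points and the points $z_\alpha,\tau z_\alpha$. The next lemma shows that their residues cancel the terms $d_p$ and $d_\alpha$. ∎

### 3.3 Two caps: local analysis

**Lemma 3.3.** *We have $d_p=-\mu\operatorname{Res}_p\Omega$. We have $d_\alpha=-\mu(\operatorname{Res}_{z_\alpha}+\operatorname{Res}_{\tau z_\alpha})\Omega$ for $z_\alpha$ in $X_{\rm piv}$, and $d_\alpha=0$ otherwise.*

*Proof. Fixed points.* Use the coordinate at $p$. By (9), $d_p$ is $\mu/2$ times the value at $t=0$ of
$$\tfrac\mu2\big(\ell(0,t)-\ell(t,0)\big)+\big(\chi(t)-\chi(-t)\big)\nu(t,-t).$$
Up to regular terms, (10) and (4) give
$$\ell(w,w')=-\frac{\mu\,\chi(w')\eta(w,w')}{w+w'},\qquad\nu(t,-t)=\frac{\eta(0,0)}{2t}.$$
Regular terms contribute nothing. Expanding to first order gives
$$d_p=\frac\mu4\,\frac{d}{dt}\Big|_{t=0}\chi(t)\eta(t,-t).$$
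This is the claim, since $f(t,-t)+1/4t^2$ is regular.

For $d_\alpha$, let $\alpha$ be active and put $z=z_\alpha$. Absorb into $v$ the factors of $\chi$ coming from the other arcs, evaluated at the right endpoint of $P'$. This preserves the residue conditions and leaves six endpoints.

*The arc covers $P'$.* Here $P'=\{4,5\}$ and $\alpha=(36)$. Both orders evaluate $v_G+v_{G'}$ at $y_1=y_2=y_3=z$, so the regular terms in (7) cancel. If $c$ is applied first, (8) gives $(\partial_1+\partial_2-\partial_3)H$. If $c'$ is applied first, we get
$$\frac{H(x,y,y)-H(x,y,x)}{\delta(x,y)}\Big|_{x=y=z}=-\partial_3H.$$
Thus
$$d_\alpha=\partial_w\big(f(w,\tau^{-1}w)\,\xi(w,w,z)\big)\big|_{w=z}.$$
Outside $X_{\rm piv}$ this vanishes by (D3). On $X_{\rm piv}$, we have $\kappa(\Gamma C)=6$, so $\eta=\mu^6\xi$. Also $\chi(w)=\mu^{-3}f(z,w)$. Hence
$$\Omega=\mu^3f(z,w)f(w,\tau w)\,\xi(w,w,z)\,\omega.$$
This form is regular at $\tau z$, and $-\mu\operatorname{Res}_z\Omega=d_\alpha$.

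*The arc lies to the right of $P'$.* Here $P'=\{3,4\}$ and $\alpha=(56)$. The component $v_U$ contributes equally in both orders. One further term occurs in each order. Let $\psi$ and $\psi'$ be the coefficients of $v$ at $\sigma_3\sigma_4(N\otimes\cup)$ and $\sigma_4\sigma_3(N\otimes\cup)$.

The cap $c$ sends the first diagram to $\sigma_1\sigma_2S=\mu^{-1}fN$. The cap $c'$ acts on the second by (3). Evaluating at the respective gluing points,
$$d_\alpha=\mu^{-1}f(z,\tau^{-1}z)\,\psi-\mu f(z,\tau z)\,\psi'.$$
Outside $X_{\rm piv}$ this vanishes by (D3).

On $X_{\rm piv}$, resolving $\sigma_4$ in either diagram gives $C\otimes\cup$. So $\eta(w,\tau w)$ has polar parts $\psi/\delta(\tau w,z)$ and $\psi'/\delta(w,z)$. By (D0), its residues at $\tau z$ and $z$ are $-\mu^{-2}\psi$ and $\psi'$. The claim follows.

*The arc lies between $P$ and $P'$.* Four rotations lead to the previous case with the two caps exchanged. This changes the sign of $d_\alpha$. On $X_{\rm piv}$ it multiplies $\eta$ by $\mu^2$ and replaces $w$ by $\tau w$, so it also changes the sign of $\Omega$. ∎

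### 3.4 Existence

**Proposition 3.4.** *An admissible datum defines a category of affine Brauer type with $\mathcal C(0,2n)=M_n$.*

*Proof.* The operations on the spaces $M_n$ satisfy four kinds of identities.

1. An insertion commutes with insertions and caps outside the inserted block.
2. An insertion or cap inside an inserted block can be applied to the block first.
3. Inserting a cup and capping one of its ends with the neighbouring endpoint is the identity.
4. Caps at disjoint pairs commute.

For 1 and 2, an insertion is supported on matchings in which the block is matched with itself. So the same terms of (5) survive on both sides. The slides agree by (D1), since the product of the $s_x$ over a block, a small arc or a glued pair is the identity. In 3, only one gluing term survives. Statement 4 follows from Proposition 3.2 and rotation.

Let $\mathcal C$ be the linear monoidal category generated by $\cap$ and by the spaces $M_n$, regarded as morphisms $0\to2n$. The relations are 2, 3, and that $1\in M_0$ is the identity. Statements 1 and 4 give the interchange law, so $\mathcal C$ acts on the spaces $M_n$. By 2, the map $M_n\to\mathcal C(0,2n)$ is onto. Acting on $1\in M_0$ shows that it is injective.

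Dots come from $M_1$ and act by multiplication. Since $X^2$ is affine, (4) has a solution with $v_C=1$. Define $T$ by letting $T_3N$ be such a solution.

Let $M_n^{\le d}$ consist of the tuples supported on matchings with at most $d$ crossings. Insertions add these degrees, and caps do not increase them. So $F_d\subset M_n^{\le d}$. Every initial part of a reduced diagram is reduced. Hence (5) shows inductively that $T_m$ has as $m$-component the same diagram drawn with $\sigma$, and that its other components have fewer crossings.

In any element of $M_n$, the nonzero components with the most crossings have zero residues, so they are regular. Subtracting dotted multiples of the $T_m$ proves (A2). Comparing leading components proves (A3), and (A4) is the residue condition for $T$. ∎

## 4 From a category to its datum

Let $\mathcal C$ be a category as in Definition 1.1.

### 4.1 Localization

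The filtration $F_d$ is stable under dots at all endpoints. Its subquotients are sums of the modules $R\otimes\Bbbk[L_m]$, and distinct $L_m$ have no common component. Inverting the functions on $X^{2n}$ that vanish on none of these components therefore gives an embedding
$$\mathcal C(0,2n)\hookrightarrow\bigoplus_mK_m.$$
The nonzero components of a morphism with the most crossings are regular. Other hom-spaces are treated by bending strands. We call a morphism *pure* if it has only one component.

Let $\sigma$ be the crossing component of $T$, and let $\pi(x_1,x_2)$ be its identity component. By (A3) and (A4), $\pi$ has only a simple pole along $\Delta$, with $\delta\pi=1$ there.

By (A3), $T_1N\equiv\mu T_2S\equiv\mu^2T_3N$ modulo $F_0$. Compare the poles of these three elements. Their $N$-components give $\tau^*\omega=-\mu^2\omega$. Together with their $S$-components, they show that $\mathcal C(0,4)$ is the space defined by (4).

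Suppose $\tau$ were the identity on a component, and restrict all labels to it. Then
$$\big(a(x_1)-a(x_2)-a(x_3)+a(x_4)\big)T_1N=2\big(a(x_1)-a(x_2)\big)\pi N.$$
Capping the first two ends gives $0=2\,\partial a$ for all $a$, which is false. So (D0) holds.

Let $J$ be the ideal of functions vanishing on $x_1=x_2$ and on $x_2=\tau x_1$. For $g\in J$, write $\bar g(x,y)=g(y,x)$. Then
$$\varphi_g=gT-g\pi=T\bar g-\pi\bar g$$
is a pure morphism with component $g\sigma$. The second expression shows that $\cap\,\varphi_g=0$.

Let $f$ be the identity component of $T^2$ minus $\pi^2$. Expanding $gT^2\bar h$ gives
$$\varphi_g\varphi_h=g\bar hf\qquad(g,h\in J).$$
By (4), $f$ has only a double pole along $\Delta$, with $\delta^2f=-1$ there. If $X$ is connected, completing along $\Delta$ shows that $f$ is not a zero-divisor. From now on we assume that $\mathcal C$ is non-degenerate.

Define $s$ by $\mathrm{id}_1\otimes r=s(r)\in\operatorname{End}(1)=R\otimes A$.

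**Lemma 4.1.** *Conditions (D1) and (D2) hold, and $f(x,\tau x)=0$ outside $X_{\rm piv}$.*

*Proof.* Moving an element of $R$ past $\varphi_g$ and past $\cup$ gives (D1).

Pure morphisms on the same matching are determined by their leading terms. So by (A3), the relations (1) hold once denominators are cleared. Associativity of $\sigma^3$ shows that $f$ is symmetric. The identity $\sigma_1\sigma_2\sigma_1^2=\sigma_2^2\sigma_1\sigma_2$ shows that $f$ is fixed by $s$. By (2), $\sigma_1^2N=\mu^4\sigma_3^2N$, which completes (D2).

Outside $X_{\rm piv}$, the divisors $x_1=\tau x_2$ and $x_2=\tau x_1$ have no common component. Choose $g\in J$ vanishing twice on $\Delta$ and generically nonzero on that part of $x_1=\tau x_2$. Comparing components gives $\varphi_gT=gf+\varphi_{g\bar\pi}$. Composing with $\cap$ shows that $gf$ vanishes on $x_1=\tau x_2$. ∎

Draw a simple diagram with $\varphi_g$ at each crossing and divide by the factors $g$. By Lemma 2.1, this identifies the $m$-th summand of the localization with $V_m$. After clearing denominators, every morphism is a sum of dotted diagrams of this kind. Hence insertion and rotation in $\mathcal C$ are those of Section 2.3.

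### 4.2 The cap formula

**Lemma 4.2.** *There is a unique $Y\in R((X_{\rm piv}))$ such that (5) computes the first cap $\cap_1$ on $\mathcal C(0,2)$ and $\mathcal C(0,4)$.*

*Proof.* For $v\in\mathcal C(0,4)$, put
$$\Lambda(v)=\cap_1v-v_N(z,\tau^{-1}z)-\frac\mu2\sum_pv_S(p,z).$$
The fixed point computation in Proposition 3.1 shows that $\Lambda(v)\in R\otimes A$.

Suppose $v_S=0$. Multiply $v$ by a function of $x_3,x_4$ that vanishes on $x_3=x_4$ and is generically nonzero on $x_4=\tau x_3$. The result is the sum of a dotted $N$ and an element $(\varphi_g\otimes1\otimes1)N$ with $g\in R\otimes J$. Both are killed by $\Lambda$. So $\Lambda$ depends only on $v_S(w,z)$, which is an arbitrary function with at most a simple pole along $\tau w=z$.

The map $\Lambda$ is linear over $R$ and over functions of $z$. It sends functions of $w$ to $R$. By Serre duality, every linear map $A\to R$ has the form $a\mapsto\oint Ya$, with $Y\in R((X))$ unique modulo $R\otimes A$. For such a $Y$, the difference $\Lambda-\oint Y$ factors through the residue of $v_S$, and is multiplication by an element of $R\otimes A$. Exactly one choice of $Y$ makes it zero.

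Finally, $\Lambda$ kills multiples of $a(x_1)-a(\tau x_2)$. By uniqueness, $(a(w)-a(\tau^2w))Y=0$ for all $a$. So $Y$ vanishes outside $X_{\rm piv}$. ∎

We have now attached a datum to $\mathcal C$. It does not change when $T$ is modified by an element of $F_0$.

**Proposition 4.3.** *We have $\mathcal C(0,2n)=M_n$, and all caps are given by (5).*

*Proof.* We first prove (5) for $v\in\mathcal C(0,2n)\cap M_n$. By rotation, take $i=1$, and fix $m'$. Both sides are linear over $R$ and functions of $x_3,\dots,x_{2n}$. So we may multiply $v$ by any such function that is generically nonzero on $L_{m'}$. Call these functions *allowed*.

An allowed function kills all matchings having an arc inside $\{3,\dots,2n\}$ that is not in $m'$. The remaining matchings are $m'\cup P$, the $m'_\alpha$, and the versions of $m'_\alpha$ in which the two arcs at $P$ cross.

Given $\alpha$, add the other arcs of $m'$ as spectators on top of $S$, $N$ or $T_3N$, using a fixed generically nonzero $\varphi_g$ for the new crossings. For $S$, take $\alpha$ to be the first arc. The new crossings avoid $P$, so (5) holds for these elements by Lemma 4.2.

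For each remaining matching, one of these elements has as its leading component an allowed function times a reduced diagram. Its other components lie on remaining matchings with fewer crossings. The leading components of $v$ are regular, so they are restrictions of functions of $x_3,\dots,x_{2n}$, apart from dots on the arc $P$, which Lemma 4.2 also covers. Multiplying by allowed functions and subtracting therefore reduces $v$ to zero. This proves (5).

Every morphism $0\to2n$ is obtained by insertions of elements of $M_0$, $M_1$ and $M_2$, and by caps. Proposition 3.1 now gives $\mathcal C(0,2n)\subset M_n$ by induction. Subtracting leading components gives equality. ∎

### 4.3 Proof of the Main Theorem

We show that the datum of $\mathcal C$ is admissible. Caps at disjoint pairs commute in $\mathcal C$, so the right side of Proposition 3.2 vanishes for every $v$.

Take $P'=\{3,4\}$, so that $\chi=1$ and $E_2=0$. The elements $v=a(x_1)T_3N$ give $\oint E_1a=0$ for all $a$, so $E_1$ is regular. Next take $v=T_m$ with $m=(13)(25)(46)$. Then $\eta(w,\tau w)$ has a single simple pole, at $w=x_5$, with invertible residue. Hence $E_1=0$, which is (E1).

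Take $P'=\{4,5\}$, covered by the arc $(36)$. The elements $v=a(x_1)T_m$ with $m=(15)(24)(36)$ have $\eta=0$, and show that $E_2$ is regular in $w$. Next take $v=T_m$ with $m=(17)(24)(36)(58)$. Again $\eta=0$, and $\nu(w,\tau w)$ has a single simple pole, at $\tau w=x_7$, with invertible residue. Hence $E_2=0$, which is (E2).

By Proposition 4.3, the category built from this datum in Proposition 3.4 maps to $\mathcal C$, bijectively on the spaces $\mathcal C(0,2n)$. By the zigzag relations, this functor is an isomorphism.

Conversely, start with an admissible datum and form its category. It has the given $R$ and $s$ by construction. Its pure crossings compose by (1), which recovers $f$. The uniqueness in Lemma 4.2 recovers $Y$. So the two constructions are inverse to each other. ∎

## 5 Known examples

By their basis theorems, the following categories satisfy Definition 1.1, up to the sign of $T$.

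| Category | $X$ | $\tau$ | $\mu^2$ | $f(x,y)$ |
|---|---|---|---|---|
| affine Brauer [RS] | $\mathbb A^1$ | $-x$ | $1$ | $1-(x-y)^{-2}$ |
| nil-Brauer [BWW] | $\mathbb A^1$ | $-x$ | $1$ | $-(x-y)^{-2}$ |
| affine VW [B+] | $\mathbb A^1$ | $x+1$ | $-1$ | $1-(x-y)^{-2}$ |
| affine Kauffman [GRS] | $\mathbb G_m$ | $x^{-1}$ | $1$ | $1-z^2xy/(x-y)^2$ |

In the third row we use the monoidal form of the affine VW supercategory, obtained in [BS] by twisting with a fourth root of unity. In the fourth row, $z\ne0$ is the skein parameter and $\partial=zx\,d/dx$. Oriented categories correspond to curves whose components are exchanged in pairs by $\tau$.

## 6 Applications

### 6.1 The affine line

Consider a linear monoidal category of affine Brauer type in the sense of [BS], presented by one of their rewriting systems. Assume that:

- the zigzag scalars are invertible;
- the leading scalars of the braid relation and of the dot slides through a crossing are $1$;
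- the coefficient of the identity in $x_1T-Tx_2$ is a nonzero scalar on $x_1=x_2$.

All other lower-order terms are arbitrary and may contain bubbles.

**Corollary 6.1.** *After an affine change of the dot and a rescaling of the cup and crossing, exactly one of the following holds.*

1. *Orthosymplectic type. We have $\tau x=-x$, $\mu^2=1$ and $f=Q(x,y)-(x-y)^{-2}$. Here $Q\in R[x,y]$ is symmetric, fixed by $s$, and satisfies $Q(-x,-y)=Q(x,y)$. If $b_j$ denotes the loop with $j$ dots, then*
$$Y(u)=\text{a polynomial}-\frac{\mu}{2u}+\sum_{j\ge0}b_j\,u^{-j-1}.$$
*The category is determined by this solution of (E1) and (E2).*

2. *Periplectic type. We have $\tau x=x+1$ and $\mu^2=-1$. All bubbles vanish, and $f$ determines the category. In characteristic zero,*
$$f=\frac{Q\big((x-y)^2\big)}{(x-y)^2},\qquad Q\in\Bbbk[t],\quad Q(0)=-1,\quad Q(1)=0.$$
*Every such $Q$ occurs.*

*Proof.* After rescaling, the category satisfies Definition 1.1 with $X=\mathbb A^1$ and $\partial=d/dx$. If $\tau$ has a fixed point, then $\tau^2$ is the identity, so $\tau$ is a reflection. Otherwise $\tau$ is a translation and $X_{\rm piv}$ is empty. Then $Y=0$, all loops vanish by (5), and $R=\Bbbk$ because it is generated by loops. The rest is Definition 1.2 and the Main Theorem. ∎

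The affine VW category is the case $Q=t-1$. Distinct polynomials give non-isomorphic categories in the sense of Definition 1.1.

### 6.2 Solving the functional equations

**Proposition 6.2.** *Assume (D0). Let $f$ have coefficients in $\Bbbk$, and satisfy (D2) and the vanishing condition in (D3). Suppose that at each puncture $q$ of $X_{\rm piv}$, the expansion in $u$ of*
$$r(u,y)=f(\tau u,y)/f(u,y)$$
*is a unit of $A[[t_q]]$. Then $f$ belongs to an admissible datum.*

*Proof.* Equation (E1) has a solution $Y_0$ over $\Bbbk$. At a pair of punctures exchanged by $\tau$, take the right side of (E1) at one and $1$ at the other. At a fixed puncture, choose a parameter with $\tau t=-t$. The right side is then an even series, and a scalar multiple of its square root is a solution.

Let $R$ be the coordinate ring of the commutative group scheme of series $g\in\prod_q\Bbbk[[t_q]]^\times$ with $g(u)g(\tau u)=1$. Put $Y=Y_0g$, and let $s_y$ be translation by $r(\cdot,y)$. By (D2), $r(u,y)r(u,\tau y)=1$, so (D1) holds. Equations (E1) and (E2) hold by construction. ∎

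### 6.3 New families

Each of the following gives a category with the dotted Brauer basis.

**Elliptic Brauer categories.** Let $\hbar$ be a nonzero torsion point of a complex elliptic curve, and let $X$ be the complement of the subgroup it generates. Take $\tau x=-x$, $\omega=dx$, $\mu=1$ and
$$f(x,y)=\wp(\hbar)-\wp(x-y).$$
For each puncture $q$, the function $f(q,y)$ is a unit on $X$. So Proposition 6.2 applies.

**Curves of every genus.** Let $X$ be a smooth affine curve $\beta^2=h(\alpha)$. Take the hyperelliptic involution, $\omega=d\alpha/\beta$ and $\mu=1$. Since $X^2$ is affine, averaging gives a function $f_0$ satisfying (D2). For large $j$, Proposition 6.2 applies to $f=f_0+\alpha(x)^j+\alpha(y)^j$.

**Trigonometric periplectic categories.** Take $X=\mathbb G_m$, $\tau x=qx$ with $q^2\ne1$, $\omega=dx/x$ and $\mu^2=-1$. Put $t=(x-y)^2/xy$. Any polynomial $Q$ with $Q(0)=-1$ and $Q((1-q)^2/q)=0$ gives an admissible datum with $R=\Bbbk$ and $f=Q(t)/t$.

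**Periplectic categories for graphs.** Let $\tau$ permute a finite set $I$, with all orbits of length at least three. Choose nonzero quiver Hecke polynomials $Q_{ij}(x,y)=Q_{ji}(y,x)$, for $i\ne j$, such that
$$Q_{\tau i,\tau j}=Q_{ij},\qquad Q_{i,\tau i}(x,x)=0.$$
The second condition forces each vertex to be adjacent to its translate. Take $X=\mathbb A^1\times I$, $\partial=d/dx$, $\mu^2=-1$ and $R=\Bbbk$. Let $f$ be $Q_{ij}$ on distinct components and $-(x-y)^{-2}$ on equal ones. This datum is admissible. It gives a rigid category in which the object $i$ is dual to $\tau i$. For the infinite line with its shift, compare the electric KLR category of Nehme and Stroppel [NS].

## References

- [B+] M. Balagović et al., *The affine VW supercategory*, Selecta Math. 26 (2020).
- [Ba] S. Barbier, *Diagram categories of Brauer type*, arXiv:2406.18436.
- [BS] S. Barbier, L. Schelstraete, *Monoidal Gröbner systems and categories of affine Brauer type*, arXiv:2609.25159.
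- [BSW1] J. Brundan, A. Savage, B. Webster, *Heisenberg and Kac–Moody categorification*, arXiv:1907.11988.
- [BWW] J. Brundan, W. Wang, B. Webster, *The nil-Brauer category*, Ann. Represent. Theory 1 (2024).
- [El] B. Elias, *A diamond lemma for Hecke-type algebras*, Trans. Amer. Math. Soc. 375 (2022).
- [GKV] V. Ginzburg, M. Kapranov, E. Vasserot, *Residue construction of Hecke algebras*, Adv. Math. 128 (1997).
- [GRS] M. Gao, H. Rui, L. Song, *A basis theorem for the affine Kauffman category and its cyclotomic quotients*, J. Algebra 608 (2022).
- [La] A. Lauda, *A categorification of quantum $sl(2)$*, Adv. Math. 225 (2010).
- [Mi] A. Minets, *Quantum wreath products and Yang–Baxter equations*, arXiv:2609.02765.
- [NS] J. Nehme, C. Stroppel, *The quantum electrical Hopf algebra and categorification of Fock space*, arXiv:2504.17952.
- [RS] H. Rui, L. Song, *Affine Brauer category and parabolic category $\mathcal O$ in types B, C, D*, Math. Z. 293 (2019).
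- [SW] A. Savage, B. Webster, *Bubbles in the affine Brauer and Kauffman categories*, arXiv:2408.07000.
- [We] B. Webster, *Unfurling Khovanov–Lauda–Rouquier algebras*, arXiv:1603.06311.
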